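\documentclass[reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathcal{D}_{\rm KL}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bk}{\boldsymbol{k}}

\numberwithin{equation}{section}

\title[A short proof of ergodicity of the infinitesimal model]{A short proof of ergodicity of the Fisher infinitesimal model with quadratic selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

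\begin{abstract}
Calvez, Lepoutre and Poyato proved that the time-discrete Fisher infinitesimal model with quadratic selection relaxes exponentially fast to a Gaussian profile, from any initial measure and in any dimension. We give a short and elementary proof of their theorem. At every generation, the normalized trait distribution is a mixture of Gaussians with a common explicit variance. The quadratic moment of the law of their centers contracts at each step, and the theorem follows by convexity of the relative entropy. The argument also removes the $\varepsilon$-loss from the known rates, and it gives the optimal exponent for the convergence of the growth rate.
\end{abstract}

\maketitle

\section{Introduction}

In {\it Fisher's infinitesimal model} of sexual reproduction, the trait of a child is the average of the traits of its two parents plus an independent Gaussian noise of fixed variance. The model goes back to {\sc R. Fisher} \cite{F-18}. Its derivation from Mendelian inheritance with many loci is due to {\sc N. Barton}, {\sc A. Etheridge} and {\sc A. V\'eber} \cite{BEV-17}.

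We consider a population with trait $x\in\R^d$ which reproduces in this way, in non-overlapping generations, and is subject to selection. Its initial state is a non-zero finite non-negative measure $F_0\in\mathcal{M}_+(\R^d)\setminus\{0\}$, and the later generations are given by
\begin{equation}\label{E-recursion}
F_n=\mathcal{T}[F_{n-1}],\quad n\geq 1,\qquad \mathcal{T}[F]:=e^{-m}\mathcal{B}[F].
\end{equation}
The {\it selection function} is $m(x):=\frac{\alpha}{2}|x|^2$ with $\alpha>0$, and the {\it reproduction operator} is
\begin{equation}\label{E-B}
\mathcal{B}[F](x):=\int_{\R^{2d}}G_{0,1}\left(x-\frac{x_1+x_2}{2}\right)\frac{F(dx_1)\,F(dx_2)}{\Vert F\Vert}.
\end{equation}
Here $\Vert F\Vert$ is the total mass of $F$, and $G_{z,s}$ is the Gaussian with mean $z\in\R^d$ and covariance $sI_d$, with $G_{z,0}:=\delta_z$. Absolutely continuous measures are identified with their densities. As $\mathcal{T}$ is $1$-homogeneous, solutions of the form $F_n=\lambda^nF$ correspond to the non-linear eigenproblem
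\begin{equation}\label{E-eigenproblem}
\lambda F=\mathcal{T}[F],\qquad \lambda\in\R,\quad F\in\mathcal{M}_+(\R^d),\quad \Vert F\Vert=1.
\end{equation}
The operator $\mathcal{T}$ is neither linear nor monotone, so the Krein--Rutman theory does not settle the two basic questions:
\begin{enumerate}[label={\bf(Q\arabic*)}]
\item Is there exactly one solution to \eqref{E-eigenproblem}?
\item Does it attract every solution to \eqref{E-recursion} after normalization, and how fast?
\end{enumerate}

For the time-continuous analogue of \eqref{E-recursion}, such questions have been studied under weak selection by {\sc G. Raoul} \cite{R-21}, and in the regime of small variance, see {\em e.g.} \cite{CGP-19,HM-26}. For \eqref{E-recursion} itself, both were answered for all $\alpha>0$ by {\sc V. Calvez}, {\sc T. Lepoutre} and {\sc D. Poyato} \cite[Theorem 1.1 and Corollary 1.2]{CLP-24}. Their proof writes $F_n$ as an integral over the binary tree of ancestors and estimates the logarithmic derivative of this integral. It then concludes by means of Gaussian tail bounds, propagation of quadratic and exponential moments, and the logarithmic Sobolev inequality.

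A second approach, based on contraction of the $L^\infty$ relative Fisher information, was developed by {\sc V. Calvez}, {\sc D. Poyato} and {\sc F. Santambrogio} \cite{CPS-25} for $d=1$, and by {\sc K. Khudiakova}, {\sc J. Maas} and {\sc F. Pedrotti} \cite{KMP-24} in all dimensions. It covers strongly convex selection functions, but it requires the ratio between $F_0$ and the equilibrium to be log-Lipschitz. To our knowledge, the proof in \cite{CLP-24} is so far the only one that applies to arbitrary initial data.

The purpose of this note is to give a short proof for arbitrary initial data. Apart from computations with Gaussians, it uses only Jensen's inequality and the fact that a random variable is negatively correlated with any decreasing function of itself. We obtain the result of \cite{CLP-24} in the following sharper form.

\begin{theorem}\label{T-main}
Let $\alpha>0$, and let $\bsigma_\alpha^2$ be the positive solution of
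\begin{equation}\label{E-variance}
\frac{1}{\bsigma_\alpha^2}=\alpha+\frac{1}{1+\frac{\bsigma_\alpha^2}{2}},\quad\mbox{i.e.},\quad \bsigma_\alpha^2=\frac{\sqrt{(1+2\alpha)^2+8\alpha}-(1+2\alpha)}{2\alpha}.
\end{equation}
Define
$$
\blambda_\alpha:=\left(1+\alpha\left(1+\frac{\bsigma_\alpha^2}{2}\right)\right)^{-\frac d2},\qquad \bF_\alpha:=G_{0,\bsigma_\alpha^2},\qquad \bk_\alpha:=\frac{\bsigma_\alpha^2}{2+\bsigma_\alpha^2}\in\left(0,\frac12\right).
$$
Then, for every $F_0\in\mathcal{M}_+(\R^d)\setminus\{0\}$ there is a constant $C=C(\alpha,d,F_0)$ such that the solution to \eqref{E-recursion} satisfies, for all $n\geq1$,
\begin{align}
\KL\left(\left.\frac{F_n}{\Vert F_n\Vert}\,\right\Vert\bF_\alpha\right)&\leq C\,(2\bk_\alpha)^{2n},\label{E-main-profile}\\
\left|\frac{\Vert F_n\Vert}{\Vert F_{n-1}\Vert}-\blambda_\alpha\right|&\leq C\,(2\bk_\alpha)^{2n},\label{E-main-growth}
\end{align}
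where $\KL(P\Vert Q):=\int_{\R^d}P\log(P/Q)\,dx$ is the Kullback--Leibler divergence.
\end{theorem}

\begin{corollary}\label{C-main}
For every $\alpha>0$, the pair $(\blambda_\alpha,\bF_\alpha)$ is the only solution to \eqref{E-eigenproblem}.
\end{corollary}

\begin{remark}[About the rates]
In \cite[Theorem 1.1]{CLP-24}, the right-hand sides of \eqref{E-main-profile} and \eqref{E-main-growth} are $C_\varepsilon((2\bk_\alpha)^2+\varepsilon)^n$ and $C_\varepsilon(2\bk_\alpha+\varepsilon)^n$ respectively, for any $\varepsilon>0$. Since $2\bk_\alpha<1$, Theorem \ref{T-main} implies both bounds. The faster rate in \eqref{E-main-growth} was found in \cite{CLP-24} for Gaussian data and in simulations, and the general case was left open in \cite[Remark 3.10]{CLP-24}. Neither of our rates can be improved, see Remark \ref{R-optimality}.
\end{remark}

Section \ref{S-strategy} explains the idea of the proof and its sources. Section \ref{S-preliminaries} contains two elementary computations. In Section \ref{S-reformulation} we write $F_n$ as a Gaussian mixture and prove the contraction estimate. Theorem \ref{T-main} and Corollary \ref{C-main} are deduced in Section \ref{S-ergodicity}, and Section \ref{S-conclusions} discusses the scope of the method.

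\section{Motivation and strategy of the proof}\label{S-strategy}

Averaging two independent traits with the same law cannot increase the quadratic moment. Neither can reweighting a law by a radially decreasing function. Both facts are pointed out in \cite[Section 4.2]{CLP-24}, where they are applied to the trait distribution itself. As noted there, they then give no contraction, while the noise adds a constant to the moment at each generation.

We apply the same two facts to a different measure. The initial datum is a mixture of Dirac masses, that is, of Gaussians of variance $0$. The operator $\mathcal{T}$ preserves the class of mixtures of Gaussians with a common variance, so that
$$\frac{F_n}{\Vert F_n\Vert}=\int_{\R^d}G_{z,s_n}\,\pi_n(dz).$$
All the noise goes into the number $s_n$, which does not depend on $F_0$ and tends to $\bsigma_\alpha^2$. The law $\pi_n$ of the centers evolves by averaging, by reweighting, and by a {\em dilation of ratio $b_n<1$}, because selection pulls the center of each Gaussian towards the origin. Hence its quadratic moment is multiplied by at most $b_n^2$ at each step, and $b_n$ tends to $2\bk_\alpha$.

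Separating a Gaussian part from an arbitrary initial law is a classical device in linear filtering, see {\sc A. Makowski} \cite{M-86} and {\sc D. Ocone} and {\sc E. Pardoux} \cite{OP-96}. The computations of Section \ref{S-preliminaries} are variants of those made for a single Gaussian in \cite[Section 3.2]{CLP-24}, and our coefficients $b_n$ and $p_n$ are the numbers $2k_{n+1}$ and $2^n\kappa_n$ of \cite[Section 5.1]{CLP-24}. The new step is to carry out the moment estimate on $\pi_n$. No result from these references is used in the proofs below.

\section{Preliminaries}\label{S-preliminaries}

For $s\geq0$, set
$$b(s):=\frac{1}{1+\alpha(1+\frac s2)}\in(0,1),\qquad f(s):=\left(1+\frac s2\right)b(s).$$
Equation \eqref{E-variance} says that $f(\bsigma_\alpha^2)=\bsigma_\alpha^2$. Together with $\alpha f+b=1$, this gives
\begin{equation}\label{E-equilibrium}
b(\bsigma_\alpha^2)=2\bk_\alpha=1-\alpha\bsigma_\alpha^2\in(0,1),\qquad \blambda_\alpha=(2\bk_\alpha)^{d/2}.
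\end{equation}

\begin{lemma}[Selection acting on a Gaussian]\label{L-Gaussian}
For all $z\in\R^d$ and $s\geq0$,
$$e^{-m}\,G_{z,1+\frac s2}=b(s)^{d/2}\,e^{-\frac{\alpha}{2}b(s)|z|^2}\,G_{b(s)z,\,f(s)}.$$
\end{lemma}

\begin{proof}
Write $v=1+\frac s2$ and $b=b(s)$, so that $f(s)=bv$, and complete the square:
\[
\alpha|x|^2+\frac{|x-z|^2}{v}=\frac{|x-bz|^2}{bv}+\alpha b|z|^2.\qedhere
\]
\end{proof}

\begin{lemma}[Relaxation of the coefficients]\label{L-coefficients}
Let $s_0:=0$, $p_0:=1$ and, for $n\geq0$,
$$s_{n+1}:=f(s_n),\qquad b_n:=b(s_n),\qquad p_{n+1}:=b_np_n,\qquad \eta_n:=1-\frac{s_n}{\bsigma_\alpha^2}.$$
Then, for all $n\geq0$,
$$0<\eta_n=\bk_\alpha^n\,p_n\leq2^{-n},\qquad 1\leq\frac{b_n}{2\bk_\alpha}\leq e^{\eta_n/2},\qquad 1\leq\frac{p_n}{(2\bk_\alpha)^n}\leq e.$$
\end{lemma}

\begin{proof}
The definitions of $f$ and $b$ give
$$f(t)-f(s)=\frac12\,b(s)\,b(t)\,(t-s),\qquad \frac{b(s)}{b(t)}=1+\frac\alpha2\,b(s)\,(t-s).$$
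For $s=s_n$ and $t=\bsigma_\alpha^2$, these identities become
$$\eta_{n+1}=\bk_\alpha b_n\eta_n,\qquad \frac{b_n}{2\bk_\alpha}=1+\frac{\alpha\bsigma_\alpha^2\,b_n}{2}\,\eta_n.$$
The first claim follows because $\eta_0=1$ and $0<\bk_\alpha b_n<\frac12$, and the second because $0<\alpha\bsigma_\alpha^2b_n<1$. The third follows from the second by taking products, since $\sum_{j\geq0}\eta_j/2\leq1$.
\end{proof}

\section{Reformulating the recursion on the centers}\label{S-reformulation}

\begin{definition}[Laws of the centers]\label{D-centers}
Let $\pi_0:=F_0/\Vert F_0\Vert$. Given the probability measure $\pi_n$, take independent random vectors $Z_n,Z_n'$ with law $\pi_n$, and set
$$Y_n:=\frac{Z_n+Z_n'}{2},\qquad W_n:=e^{-\frac\alpha2b_n|Y_n|^2}\in(0,1].$$
The probability measure $\pi_{n+1}$ is defined by
$$\int_{\R^d}\varphi\,d\pi_{n+1}:=\frac{\E[W_n\,\varphi(b_nY_n)]}{\E[W_n]}\qquad\mbox{for all measurable }\varphi\geq0.$$
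\end{definition}

\begin{proposition}[Gaussian mixture representation]\label{P-mixture}
For all $n\geq0$,
\begin{equation}\label{E-mixture}
\frac{F_n}{\Vert F_n\Vert}=\int_{\R^d}G_{z,s_n}\,\pi_n(dz),\qquad \frac{\Vert F_{n+1}\Vert}{\Vert F_n\Vert}=b_n^{d/2}\,\E[W_n].
\end{equation}
\end{proposition}

\begin{proof}
The first identity holds for $n=0$ since $s_0=0$. Assume that it holds for some $n$, and let $\xi,\xi',\xi''$ be standard Gaussian vectors, independent of each other and of $(Z_n,Z_n')$. By \eqref{E-B}, $\mathcal{B}[F_n]/\Vert F_n\Vert$ is the law of
$$\frac{(Z_n+\sqrt{s_n}\,\xi)+(Z_n'+\sqrt{s_n}\,\xi')}{2}+\xi''.$$
This is $Y_n$ plus an independent centered Gaussian vector of covariance $(1+\frac{s_n}{2})I_d$. Therefore, by Lemma \ref{L-Gaussian},
$$\frac{F_{n+1}(x)}{\Vert F_n\Vert}=\E\left[e^{-m(x)}G_{Y_n,1+\frac{s_n}{2}}(x)\right]=b_n^{d/2}\,\E\left[W_n\,G_{b_nY_n,\,s_{n+1}}(x)\right].$$
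Integrating in $x$ gives the second identity for $n$. Dividing by it gives the first identity for $n+1$.
\end{proof}

\begin{lemma}[Contraction of the centers]\label{L-contraction}
The moments $M_n:=\int_{\R^d}|z|^2\,\pi_n(dz)$ satisfy, for all $n\geq1$,
$$\E|Y_n|^2\leq M_n<\infty,\qquad M_{n+1}\leq b_n^2\,M_n.$$
In particular, $M_n\leq Kp_n^2$ for all $n\geq1$, where $K:=M_1/b_0^2$.
\end{lemma}

\begin{proof}
By Definition \ref{D-centers}, for all $n\geq0$,
$$M_{n+1}=b_n^2\,\frac{\E[W_n|Y_n|^2]}{\E[W_n]}.$$
This is finite, whatever the tails of $F_0$, because $W_n|Y_n|^2$ is bounded and $\E[W_n]>0$. Now let $n\geq1$. By convexity of $|\cdot|^2$, we have $\E|Y_n|^2\leq M_n$. Since $W_n$ is a decreasing function of $|Y_n|^2$, an independent copy $(\widetilde Y_n,\widetilde W_n)$ of $(Y_n,W_n)$ satisfies
$$(W_n-\widetilde W_n)\,(|Y_n|^2-|\widetilde Y_n|^2)\leq0.$$
Taking expectations yields Chebyshev's association inequality $\E[W_n|Y_n|^2]\leq\E[W_n]\,\E|Y_n|^2$. Hence $M_{n+1}\leq b_n^2\,\E|Y_n|^2\leq b_n^2M_n$.
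\end{proof}

\section{Quantitative ergodicity and uniqueness of the equilibrium}\label{S-ergodicity}

\begin{proof}[Proof of Theorem \ref{T-main}]
Let $n\geq1$, so that $0<\eta_n\leq\frac12$.

\medskip

$\bullet$ {\sc Step 1}: The profiles.\\
Since $s_n=(1-\eta_n)\bsigma_\alpha^2$, direct integration gives
$$\KL(G_{z,s_n}\Vert\bF_\alpha)=\frac{|z|^2}{2\bsigma_\alpha^2}+\frac d2\big(-\eta_n-\log(1-\eta_n)\big)\leq\frac{|z|^2}{2\bsigma_\alpha^2}+\frac d2\,\eta_n^2.$$
We apply Jensen's inequality for $t\mapsto t\log t$ to the mixture \eqref{E-mixture}, and then use Lemmas \ref{L-contraction} and \ref{L-coefficients}:
\begin{align*}
\KL\left(\left.\frac{F_n}{\Vert F_n\Vert}\,\right\Vert\bF_\alpha\right)&\leq\int_{\R^d}\KL(G_{z,s_n}\Vert\bF_\alpha)\,\pi_n(dz)\\
&\leq\frac{M_n}{2\bsigma_\alpha^2}+\frac d2\,\eta_n^2\leq\frac{e^2}{2}\left(\frac{K}{\bsigma_\alpha^2}+d\,\bk_\alpha^{2n}\right)(2\bk_\alpha)^{2n}.
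\end{align*}
This proves \eqref{E-main-profile}.

\medskip

$\bullet$ {\sc Step 2}: The growth rates.\\
By \eqref{E-equilibrium} and \eqref{E-mixture},
\begin{equation}\label{E-growth-split}
\frac{\Vert F_{n+1}\Vert}{\Vert F_n\Vert}-\blambda_\alpha=\left(b_n^{d/2}-(2\bk_\alpha)^{d/2}\right)-b_n^{d/2}\,\E[1-W_n].
\end{equation}
Using $b_n<1$, $1-e^{-t}\leq t$ and the same two lemmas, we find
\begin{align}
0&\leq b_n^{d/2}-(2\bk_\alpha)^{d/2}\leq1-e^{-d\eta_n/4}\leq\frac d4\,\eta_n\leq\frac{e\,d}{4}\,2^{-n}(2\bk_\alpha)^{2n},\label{E-growth-first}\\
0&\leq b_n^{d/2}\,\E[1-W_n]\leq\frac\alpha2\,\E|Y_n|^2\leq\frac\alpha2\,M_n\leq\frac{e^2\alpha K}{2}\,(2\bk_\alpha)^{2n}.\notag
\end{align}
This proves \eqref{E-main-growth} from the second generation on. The first one is covered by enlarging $C$, as $\Vert F_1\Vert/\Vert F_0\Vert$ and $\blambda_\alpha$ both lie in $(0,1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-main}]
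Since $\mathcal{B}[G_{0,s}]=G_{0,1+\frac s2}$, Lemma \ref{L-Gaussian} with $z=0$ and $s=\bsigma_\alpha^2$ gives $\mathcal{T}[\bF_\alpha]=\blambda_\alpha\bF_\alpha$. Conversely, let $(\lambda,F)$ solve \eqref{E-eigenproblem}. Then $\lambda=\Vert\mathcal{T}[F]\Vert>0$ and $F_n=\lambda^nF$ solves \eqref{E-recursion}. Letting $n\to\infty$ in Theorem \ref{T-main} gives $\lambda=\blambda_\alpha$ and $\KL(F\Vert\bF_\alpha)=0$, that is, $F=\bF_\alpha$.
\end{proof}

\begin{remark}[Optimality of the rates]\label{R-optimality}
Take $F_0=\delta_z$ with $z\neq0$. Then $\pi_n=\delta_{p_nz}$ and $F_n/\Vert F_n\Vert=G_{p_nz,s_n}$, so the divergence in \eqref{E-main-profile} is at least $(2\bk_\alpha)^{2n}|z|^2/(2\bsigma_\alpha^2)$. Moreover, as $n\to\infty$,
$$b_n^{d/2}\,\E[1-W_n]\geq\blambda_\alpha\left(1-e^{-\alpha\bk_\alpha(2\bk_\alpha)^{2n}|z|^2}\right)\sim\blambda_\alpha\,\alpha\,\bk_\alpha|z|^2\,(2\bk_\alpha)^{2n},$$
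while the other term in \eqref{E-growth-split} is $o((2\bk_\alpha)^{2n})$ by \eqref{E-growth-first}. Thus both errors in Theorem \ref{T-main} are exactly of order $(2\bk_\alpha)^{2n}$ for this datum.
\end{remark}

\section{Conclusions and perspectives}\label{S-conclusions}

The ergodicity of \eqref{E-recursion} comes down to the one-step inequality $M_{n+1}\leq b_n^2M_n$, and the initial datum enters the estimates only through the number $K$. The recursion for $\pi_n$ is itself a selection--reproduction model without noise. Up to the dilation, it is a time-discrete counterpart of the equation studied by {\sc A. Frouvelle} and {\sc C. Taing} \cite{FT-23}.

The method needs $m$ to be quadratic, so that selection maps Gaussians to Gaussians. It also needs non-overlapping generations, so that all the components of the mixture share one variance. It therefore does not address the global uniqueness conjectured in \cite{CPS-25} for general strongly convex selection, nor the time-continuous model.

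\end{document}
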